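\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Vir}{\mathit{Vir}}

\begin{document}

\title[Fusion rules of $L(c_{1,q},0)$]{A short proof of the fusion rules of the Virasoro vertex operator algebras $L(c_{1,q},0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's theorem on the fusion rules of $L(c_{1,q},0)$, for all $q\geq1$.
One intertwining operator among Verma modules is obtained from three free bosons,
and three numbers decide whether it passes to the irreducible modules.
Zhu's algebra, minimal models and tensor categories are not needed.

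\medskip
\noindent 2020 MR Subject Classification: 17B69, 17B68
\end{abstract}

\maketitle

\section{Introduction}

The Clebsch--Gordan rule for $\mathfrak{sl}_2$ says that the tensor product of the irreducible modules of dimensions $m$ and $n$ contains one irreducible module of each dimension in
$$A_{m,n}=\{m+n-1,\ m+n-3,\ \dots,\ |m-n|+1\}.$$
For a vertex operator algebra, such multiplicities are replaced by the fusion rules $\N^{W_3}_{W_1,W_2}$, the dimensions of spaces of intertwining operators. To find them, one has two tasks:
\begin{enumerate}
\item bound the dimension from above;
\item construct enough intertwining operators.
\end{enumerate}
For non-rational algebras the second task is usually the harder one.

The fusion rules of the rational Virasoro vertex operator algebras were determined by Wang \cite{w}.
For the non-rational algebras $L(c_{1,q},0)$, where $c_{1,q}=13-6q-6q^{-1}$, they were found by Milas \cite{mi} for $q=1$ and by Lin \cite{lin} for all $q$.
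The answer is a pair of Clebsch--Gordan rules.
Lin gets the upper bound from the bimodules over Zhu's algebra and a projection formula of Feigin and Fuchs. He then constructs the operators as limits of intertwining operators of minimal models.
For $q>1$ the result also follows from the tensor product formula of McRae and Yang \cite{my}, which rests on logarithmic tensor category theory, rigidity and projective covers.

In this paper both tasks are done at once, in three steps.
\begin{enumerate}
\item[(a)] For any three highest weights, the vertex operators of three free bosons give an intertwining operator among Verma modules, unique up to a scalar. It passes to the irreducible modules exactly when three numbers vanish.
\item[(b)] These numbers factor, by the formula of Feigin and Fuchs. We prove this formula too, by inserting two singular vectors into the operator of (a) and counting zeros.
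\item[(c)] Elementary arithmetic turns the three conditions into the two Clebsch--Gordan rules.
\end{enumerate}
Beyond the basic theory of vertex operator algebras \cite{fhl,ll}, we quote only the singular vectors of Verma modules and the free boson vertex operators (Propositions \ref{sing} and \ref{fock}).

The closest earlier argument is that of I.~Frenkel and M.~Zhu \cite[\S2]{fz}, to whom the criterion in (a) is due.
They derive it from Li's theorem on bimodules \cite{li}, and apply it to the first row of the Kac table at generic central charge. The case $c=25$ is treated along these lines in \cite{oh}, and another proof of the generic case is in \cite{kk}.
The underlying idea, the decoupling of singular vectors, goes back to \cite{bpz,ff}.
The formula in (b) is from \cite{ff}. Kent \cite{ke} derived it from explicit expressions for singular vectors, extending the case of one row in \cite{bdiz}.
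The way three-point functions factor on singular vectors is also familiar from the recursion for conformal blocks (cf.\ \cite[Appendix B]{ccy}).
What we add is the free boson proof of (a), the induction in (b), and step (c).

Section 2 contains the preliminaries and the statement of the theorem. Sections 3, 4 and 5 carry out (a), (b) and (c). A reader who takes the formula of Feigin and Fuchs as known, as is done in \cite{lin}, may skip the proof in Section 4. In Section 6 we allow some of the modules to be Verma modules.

\section{Virasoro modules and intertwining operators}

Let $\Vir$ be the Virasoro algebra, and let $\Vir^-$ be the span of the $L_{-m}$, $m>0$.
The algebra $U(\Vir^-)$ has a basis of monomials
\begin{equation}\label{pbw}
L_{-m_k}\cdots L_{-m_1},\qquad m_k\geq\dots\geq m_1\geq1,
\end{equation}
and is graded by the degree $m_1+\dots+m_k$.
We call $v$ a \emph{highest weight vector} of weight $h$ if $L_0v=hv$ and $L_mv=0$ for all $m>0$.
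We write $M(c,h)$ for the Verma module and $L(c,h)$ for its irreducible quotient.
Both are modules for the universal Virasoro vertex operator algebra $V_c$, and every $\Vir$-homomorphism of $V_c$-modules is a $V_c$-homomorphism.
The contragredient $W'$ of a module $W$ is its graded dual, with $\langle L_mw',w\rangle=\langle w',L_{-m}w\rangle$. We have $L(c,h)'\cong L(c,h)$.

For $t\in\C^\times$, $\lambda\in\C$ and $i,s\in\Z$, put
$$c(t)=13-6t-6t^{-1},\qquad \Delta(\lambda)=\frac{\lambda^2-(t-1)^2}{4t},\qquad h_{i,s}=\Delta(it-s).$$
Note that $\Delta(\lambda)=\Delta(\mu)$ if and only if $\lambda=\pm\mu$, and that $h_{i,-s}=h_{i,s}+is$.

\begin{proposition}[cf.\ \cite{ff,ik}]\label{sing}
Let $i,s>0$, and let $v$ be the generator of $M(c(t),h_{i,s})$.
\begin{enumerate}
\item There is $S_{i,s}\in U(\Vir^-)$ of degree $is$ such that $S_{i,s}v$ is a highest weight vector. Its coefficients in the basis \eqref{pbw} lie in $\C[t,t^{-1}]$, and the coefficient of $L_{-1}^{is}$ is $1$. In particular,
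$$S_{1,1}=L_{-1},\qquad S_{1,2}=L_{-1}^2-t^{-1}L_{-2},\qquad S_{2,1}=L_{-1}^2-tL_{-2}.$$
\item If $t=q$ is a positive integer and $s\leq q$, then $S_{i,s}v$ generates the maximal proper submodule.
\end{enumerate}
\end{proposition}

Taking $i=s=1$ in (2) gives $L(c_{1,q},0)=V_{c_{1,q}}$.

An \emph{intertwining operator} of type $\binom{W_3}{W_1\,W_2}$ is a linear map $w_1\otimes w_2\mapsto\Y(w_1,x)w_2\in W_3\{x\}$ satisfying lower truncation, the Jacobi identity, and the derivative property $\Y(L_{-1}w,x)=\frac{d}{dx}\Y(w,x)$ (see \cite{fhl}).
We allow complex powers of $x$; by \eqref{beta} below, only rational powers occur when the weights are rational.
The dimension of the space of these operators is the \emph{fusion rule} $\N^{W_3}_{W_1,W_2}$.
The Jacobi identity for the conformal vector contains the commutator and iterate formulas
\begin{align}
[L_m,\Y(w,x)]&=\sum_{j\geq0}\tbinom{m+1}{j}x^{m+1-j}\Y(L_{j-1}w,x),\label{comm}\\
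\Y(L_mw,x)&=\sum_{j\geq0}(-1)^j\tbinom{m+1}{j}\Big(x^jL_{m-j}\Y(w,x)\label{iter}\\
&\hspace{9em}+(-1)^mx^{m+1-j}\Y(w,x)L_{j-1}\Big).\notag
\end{align}

Next, give $\C^3$ its standard bilinear form. Let $F_0$ be the corresponding Heisenberg vertex operator algebra, with conformal vector $\omega$, and let $F_\alpha$ ($\alpha\in\C^3$) be the Fock module with lowest weight space $\C e^\alpha$.

\begin{proposition}[cf.\ {\cite{dl}, \cite[\S4.1]{adl}, \cite{kac}}]\label{fock}
\leavevmode
\begin{enumerate}
\item For $\alpha,\gamma\in\C^3$ there is an intertwining operator of type $\binom{F_{\alpha+\gamma}}{F_\alpha\,F_\gamma}$ with
$$\Y(e^\alpha,x)e^\gamma=x^{(\alpha,\gamma)}\exp\Big(\sum_{m>0}\frac{\alpha(-m)}{m}x^m\Big)e^{\alpha+\gamma}.$$
\item For $\rho\in\C^3$, the vector $\omega+\rho(-2)\mathbf 1$ is conformal, of central charge $3-12(\rho,\rho)$. Its modes are obtained by replacing $L_m$ with $L_m-(m+1)\rho(m)$.
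\end{enumerate}
\end{proposition}

The change in (2) leaves $L_{-1}$ as it is. So the operators in (1) are intertwining operators of $V_c$-modules for $c=3-12(\rho,\rho)$, and $e^\alpha$ has weight $\frac12(\alpha,\alpha)-(\rho,\alpha)$.

We can now state the theorem of \cite{lin}.

\begin{theorem}\label{main}
Let $t=q$ be a positive integer, and let $i_n>0$ and $0<s_n\leq q$ for $n=1,2,3$. Then
$$\N^{L(c_{1,q},h_{i_3,s_3})}_{L(c_{1,q},h_{i_1,s_1}),\,L(c_{1,q},h_{i_2,s_2})}=
\begin{cases}1&\text{if }i_3\in A_{i_1,i_2}\text{ and }s_3\in A_{s_1,s_2},\\0&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{remark}\label{reading}
In \cite{lin} the condition is written as $h_{i_3,s_3}=h_{i,s}$ for some $i\in A_{i_1,i_2}$ and $s\in A_{s_1,s_2}$, the weights $h_{i,s}$ having been introduced for $i>0$ and $0<s\leq q$. In this range the numbers $iq-s$ are distinct and nonnegative, so this is the condition above.

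The restriction $s\leq q$ cannot be dropped. Take $q=2$ and the labels $(1,2)$, $(2,2)$, $(1,1)$. Then $h_{1,1}=h_{2,3}$, with $2\in A_{1,2}$ and $3\in A_{2,2}$. But the fusion rule is $0$, since the third module is the vacuum module and the first two, of weights $-\frac18$ and $\frac38$, are not contragredient to each other. Theorem \ref{ext}(1) shows which fusion rule the unrestricted condition describes.
\end{remark}

\section{Construction of intertwining operators}

Let $W_1,W_2,W_3$ be $V_c$-modules, and let $\Y$ have type $\binom{W_3'}{W_1\,W_2}$.
Throughout, $w_n\in W_n$ is a vector of weight $d_n$.
By \eqref{comm} with $m=0$ and the derivative property,
\begin{equation}\label{beta}
\langle\Y(w_1,x)w_2,w_3\rangle=\beta(w_1,w_2,w_3)\,x^{d_3-d_1-d_2}
\end{equation}
for a trilinear form $\beta$, which determines $\Y$.
For a monomial $u$ as in \eqref{pbw}, put
\begin{equation}\label{P}
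P_u(h;y,z)=\prod_{j=1}^k\,(h+m_1+\dots+m_{j-1}+m_jy-z),
\end{equation}
and extend this linearly to all $u\in U(\Vir^-)$.

\begin{lemma}\label{ward}
Let $v_n\in W_n$ be highest weight vectors of weights $h_n$.
\begin{enumerate}
\item For homogeneous $u\in U(\Vir^-)$,
\begin{align*}
\beta(uv_1,v_2,v_3)&=(-1)^{\deg u}P_u(h_1;h_2,h_3)\,\beta(v_1,v_2,v_3),\\
\beta(v_1,uv_2,v_3)&=P_u(h_2;h_1,h_3)\,\beta(v_1,v_2,v_3),\\
\beta(v_1,v_2,uv_3)&=P_u(h_3;h_1,h_2)\,\beta(v_1,v_2,v_3).
\end{align*}
\item If $\beta(v_1,v_2,v_3)=0$, then $\beta$ vanishes on the product of the submodules generated by $v_1$, $v_2$ and $v_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Formula \eqref{comm} with $w=v_1$ gives, for all $m\in\Z$,
\begin{equation}\label{primary}
\beta(v_1,w_2,L_{-m}w_3)-\beta(v_1,L_mw_2,w_3)=(d_3-d_2+mh_1)\,\beta(v_1,w_2,w_3).
\end{equation}
Taking $w_2=v_2$ and $m>0$, we get the third formula by induction on the length of $u$. Taking $w_3=v_3$ and $m<0$, we get the second.
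For $m>0$, formula \eqref{iter} gives
$$(-1)^m\beta(L_{-m}w_1,v_2,v_3)=\beta(w_1,L_{-1}v_2,v_3)+(m-1)h_2\,\beta(w_1,v_2,v_3).$$
For $m=1$ the left side is $(d_1+h_2-h_3)\beta(w_1,v_2,v_3)$, by the derivative property. Hence in general it is $(d_1+mh_2-h_3)\beta(w_1,v_2,v_3)$, and the first formula follows.

(2) Restrict $\beta$ to the three submodules. By (1), $\beta(v_1,\cdot,v_3)=0$.
By \eqref{primary}, $\beta(v_1,\cdot,w_3)=0$ implies $\beta(v_1,\cdot,L_{-m}w_3)=0$, so $\beta(v_1,\cdot,\cdot)=0$.
By \eqref{iter}, $\beta(w_1,\cdot,\cdot)=0$ implies $\beta(L_mw_1,\cdot,\cdot)=0$, so $\beta=0$.
\end{proof}

In the rest of this section $c,h_1,h_2,h_3$ are arbitrary complex numbers, and $v_n$ is the generator of $M_n=M(c,h_n)$.

\begin{lemma}\label{exist}
There is a unique intertwining operator of type $\binom{M_3'}{M_1\,M_2}$ with $\beta(v_1,v_2,v_3)=1$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{ward}(2).
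Choose $\rho\in0\oplus\C$ with $3-12(\rho,\rho)=c$, and $\alpha_1,\alpha_2\in\C^2\oplus0$ with
$$(\alpha_1,\alpha_1)=2h_1,\qquad(\alpha_2,\alpha_2)=2h_2,\qquad(\alpha_1,\alpha_2)=h_3-h_1-h_2.$$
This is possible because every complex symmetric matrix has the form $B^TB$ with $B$ square.
Put $\alpha_3=\alpha_1+\alpha_2$. Then $e^{\alpha_n}$ has weight $h_n$ for $n=1,2,3$.
So there are homomorphisms $M_1\to F_{\alpha_1}$, $M_2\to F_{\alpha_2}$ and $M_3\to F_{\alpha_3}'$, which send $v_1,v_2$ to $e^{\alpha_1},e^{\alpha_2}$ and $v_3$ to the functional dual to $e^{\alpha_3}$.
Compose the operator of Proposition \ref{fock}(1) with the first two maps and with the transpose $F_{\alpha_3}\to M_3'$ of the third.
\end{proof}

\begin{proposition}\label{crit}
For $n=1,2,3$, let $u_n\in U(\Vir^-)$ be zero or homogeneous of positive degree, with $u_nv_n$ a highest weight vector. Let $J_n$ be the submodule generated by $u_nv_n$, and put $W_n=M_n/J_n$.
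Then $\N^{W_3'}_{W_1,W_2}\leq1$, with equality if and only if
$$P_{u_1}(h_1;h_2,h_3)=P_{u_2}(h_2;h_1,h_3)=P_{u_3}(h_3;h_1,h_2)=0.$$
\end{proposition}

\begin{proof}
The module $W_3'$ is the annihilator of $J_3$ in $M_3'$. So the operators of type $\binom{W_3'}{W_1\,W_2}$ are the operators of type $\binom{M_3'}{M_1\,M_2}$ whose form vanishes as soon as one argument lies in the corresponding $J_n$.
By Lemmas \ref{ward}(2) and \ref{exist}, the latter type is spanned by one operator, with $\beta(v_1,v_2,v_3)=1$.
Apply Lemma \ref{ward}(2) to the highest weight vectors $u_1v_1,v_2,v_3$. It shows that $\beta$ vanishes on $J_1\times M_2\times M_3$ if and only if $\beta(u_1v_1,v_2,v_3)=0$, that is, $P_{u_1}(h_1;h_2,h_3)=0$.
The other two arguments are treated in the same way.
\end{proof}

\section{Feigin--Fuchs' formula}

For $i,s,m>0$, put
$$f_{i,s}(y,z)=P_{S_{i,s}}(h_{i,s};y,z),\qquad I_m=\{m-1,\ m-3,\ \dots,\ 1-m\}.$$

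\begin{proposition}[\cite{ff}]\label{ffp}
For all $t\in\C^\times$ and $\lambda,z\in\C$,
$$f_{i,s}(\Delta(\lambda),z)=\prod_{k\in I_i}\prod_{l\in I_s}\big(\Delta(\lambda+kt-l)-z\big).$$
\end{proposition}

\begin{proof}
We use induction on $i+s$. First, $f_{1,1}(y,z)=y-z$. With $y=\Delta(\lambda)$ and $h=h_{1,2}=\frac3{4t}-\frac12$, we have
\begin{align*}
f_{1,2}(y,z)&=(h+y-z)(h+1+y-z)-t^{-1}(h+2y-z)\\
&=\Big(y-z+\frac1{4t}\Big)^2-\frac{\lambda^2}{4t^2}
=(\Delta(\lambda+1)-z)(\Delta(\lambda-1)-z).
\end{align*}
The substitution $(t,\lambda)\mapsto(1/t,\lambda/t)$ gives the case $(2,1)$.
Now let $i+s\geq4$. Both sides of the formula are polynomials in $t^{\pm1},\lambda,z$, so we may assume that $t$ is irrational.

\smallskip
\textbf{Step 1.} Let $1\leq a\leq i$ and $1\leq b\leq s$, with $(a,b)\neq(i,s)$.
Take the form $\beta$ of Lemma \ref{exist} for $c=c(t)$ and the weights $y$, $h_{i,s}$, $h_{a,b}$.
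The vectors $S_{i,s}v_2$ and $S_{a,b}v_3$ are highest weight vectors of weights $h_{i,-s}$ and $h_{a,-b}$.
So Lemma \ref{ward}(1) computes $\beta(v_1,S_{i,s}v_2,S_{a,b}v_3)$ in two ways, according to which operator is removed first:
\begin{equation}\label{two}
f_{a,b}(y,h_{i,-s})\,f_{i,s}(y,h_{a,b})=f_{i,s}(y,h_{a,-b})\,f_{a,b}(y,h_{i,s}).
\end{equation}

Take $y=h_{i',s'}$ with $i',s'\in\Z$, and consider the four boxes $(\pm i,\pm s)+I_a\times I_b$. They are disjoint, since they lie in different open quadrants.
By induction, $f_{a,b}(y,h_{i,s})$ vanishes exactly when $(i',s')$ lies in one of the two boxes with equal signs. Likewise $f_{a,b}(y,h_{i,-s})$ vanishes exactly when it lies in one of the other two.
Hence \eqref{two} shows, for $\epsilon,\eta\in\{\pm1\}$, that
\begin{equation}\label{zero}
f_{i,s}(h_{i',s'},h_{\epsilon a,\eta b})=0\quad\text{if }i'\in\epsilon i+I_a\text{ and }s'\in\eta s+I_b.
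\end{equation}

\smallskip
\textbf{Step 2.} Fix $k\in I_i$ and $l\in I_s$. We claim that the polynomial
$$g(\mu)=f_{i,s}\big(\Delta(\mu+kt-l),\Delta(\mu)\big)$$
is zero. The difference $\Delta(\mu+kt-l)-\Delta(\mu)$ has degree at most $1$ in $\mu$. So the $j$th factor in \eqref{P} has degree at most $1$ if $m_j=1$, and at most $2$ otherwise. Thus $\deg g\leq is$.

By \eqref{zero}, $g(\epsilon at-\eta b)=0$ whenever $\epsilon a+k\in\epsilon i+I_a$ and $\eta b+l\in\eta s+I_b$.
Since $i-\epsilon k$ is positive and odd, the first condition means $2a>i-\epsilon k$.
For each $\epsilon$ this holds for $(i+\epsilon k+1)/2$ values of $a\leq i$, among them $a=i$. So there are $i+1$ choices of $(\epsilon,a)$, and similarly $s+1$ choices of $(\eta,b)$.
After removing the four choices with $(a,b)=(i,s)$, we are left with
$$(i+1)(s+1)-4>is$$
zeros of $g$. They are distinct because $t$ is irrational. Hence $g=0$.

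\smallskip
\textbf{Step 3.} As $I_m=-I_m$, Step 2 shows that each $\Delta(\lambda+kt-l)$ is a root of the polynomial $z\mapsto f_{i,s}(\Delta(\lambda),z)$. These $is$ roots are distinct for all but finitely many $\lambda$.
The leading term of the polynomial is $(-z)^{is}$, coming from $L_{-1}^{is}$. The formula follows.
\end{proof}

\section{Proof of the main theorem}

From now on $t=q$. Put $h_n=h_{i_n,s_n}$ and $\lambda_n=i_nq-s_n$.
For $\{n,a,b\}=\{1,2,3\}$, Proposition \ref{ffp} shows that $f_{i_n,s_n}(h_a,h_b)=0$ if and only if
\begin{equation}\tag{$C_n$}
h_b=h_{i,s}\quad\text{for some }i\in i_a+I_{i_n},\ s\in s_a+I_{s_n}.
\end{equation}
This says that $\lambda_a+\lambda_b$ or $\lambda_a-\lambda_b$ lies in the set $qI_{i_n}-I_{s_n}$, which is stable under negation. So $(C_n)$ does not depend on the order of $a$ and $b$.
By Propositions \ref{sing}(2) and \ref{crit}, the fusion rule in Theorem \ref{main} is $1$ if $(C_1)$, $(C_2)$ and $(C_3)$ all hold, and $0$ otherwise.

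The first two conditions are described by the following lemma, which is asserted in \cite[\S3]{lin}. In it, $h_3$ may be any complex number.

\begin{lemma}\label{arith}
Conditions $(C_1)$ and $(C_2)$, taken with $b=3$, both hold if and only if $h_3=h_{i,s}$ for some $i\in A_{i_1,i_2}$ and $s\in A_{s_1,s_2}$, where $s>q$ is allowed.
\end{lemma}

\begin{proof}
The set $n+I_m$ equals $A_{m,n}$ if $m\leq n$. If $m>n$, it consists of $A_{m,n}$ and some integers of absolute value less than $m-n$. This proves the ``if'' part.

Conversely, let $h_3=h_{i,s}=h_{i',s'}$, with $(i,s)$ given by $(C_1)$ and $(i',s')$ by $(C_2)$. We may assume $i_1\leq i_2$, so that $i\in A_{i_1,i_2}$.
Suppose that $s\notin A_{s_1,s_2}$. Then $s_1>s_2$ and
$$|s|<s_1-s_2<s'<s_1+s_2,$$
so $0<|s\pm s'|<2s_1\leq2q$ for both signs. But $h_{i,s}=h_{i',s'}$ gives $s\pm s'=(i\pm i')q$ for one sign, and $i\pm i'$ is even. This is a contradiction.
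\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $(C_1)$, $(C_2)$, $(C_3)$ together are equivalent to
\begin{equation}\label{T}
i_3\in A_{i_1,i_2}\quad\text{and}\quad s_3\in A_{s_1,s_2}.
\end{equation}
Both statements are symmetric in the indices $1,2,3$. Indeed, $m_3\in A_{m_1,m_2}$ means that $m_1+m_2+m_3$ is odd and each $m_n$ is less than the sum of the other two.

If \eqref{T} holds, then $(C_1)$ holds by Lemma \ref{arith}, and $(C_2)$, $(C_3)$ hold by symmetry.

Conversely, assume the three conditions, and order the indices so that $s_3\geq s_1,s_2$.
Lemma \ref{arith} gives $i\in A_{i_1,i_2}$ and $s\in A_{s_1,s_2}$ with $iq-s=\pm(i_3q-s_3)$. Note that $0<s<s_1+s_2\leq q+s_3$.

If the sign is $+$, then $s-s_3$ is a multiple of $q$ with $|s-s_3|<q$. So $(i_3,s_3)=(i,s)$.

If the sign is $-$, then $(i+i_3)q=s+s_3<3q$. So $i_3=i=1$ and $s=2q-s_3$. Thus $s_3\equiv s\pmod 2$ and $|s_1-s_2|<s_3\leq s$, which gives $s_3\in A_{s_1,s_2}$.

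In both cases \eqref{T} holds.
\end{proof}

\section{Further extension}

Taking some of the $u_n$ in Proposition \ref{crit} to be zero gives the fusion rules that involve Verma modules.

\begin{theorem}\label{ext}
Let $c=c_{1,q}$ and $h,\lambda\in\C$, and let $i_n,s_n$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $\N^{M(c,h)'}_{L(c,h_{i_1,s_1}),L(c,h_{i_2,s_2})}\leq1$, with equality if and only if $h=h_{i,s}$ for some $i\in A_{i_1,i_2}$ and $s\in A_{s_1,s_2}$, where $s>q$ is allowed.
\item $\N^{M(c,h)'}_{L(c,h_{i_1,s_1}),M(c,\Delta(\lambda))}\leq1$, with equality if and only if $h=\Delta(\lambda+kq-l)$ for some $k\in I_{i_1}$ and $l\in I_{s_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Propositions \ref{crit} and \ref{ffp}. For (1), take $u_3=0$ and use Lemma \ref{arith}. For (2), take $u_2=u_3=0$.
\end{proof}

An irreducible Verma module $M(c,h)$ is isomorphic to its contragredient, and $h\neq h_{i,s}$ for all $i,s>0$ by Proposition \ref{sing}(1). So Theorem \ref{ext} contains the two results of \cite[\S5]{lin}.

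\end{document}
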